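\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}\newcommand{\IN}{\mathbb{N}}\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CD}{\mathcal{D}}
\newcommand{\eins}{\mathbf{1}}\newcommand{\eps}{\varepsilon}
\newcommand{\Fs}{\mathfrak{s}}\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{defie}{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem*{notae}{Notation}
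\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Equilibrium states and the Rokhlin property]{Equilibrium states and the Rokhlin property for flows and Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the isometrically shift-absorbing actions of Lie groups on separable unital \cstar-algebras. For flows, these are the Rokhlin flows on $\CO_\infty$-absorbing algebras. An action is of this kind precisely when its continuous central sequence algebra is properly infinite, has no KMS or ground state for any one-parameter subgroup, and satisfies a faithfulness condition. We assume neither nuclearity, simplicity or amenability, nor any form of equivariant tensorial absorption. As a consequence, an asymptotically abelian flow on a unital Kirchberg algebra has the Rokhlin property if and only if it has no KMS, ground or ceiling state. The same holds for faithful flows with an asymptotically abelian symmetry, such as translation invariant lattice dynamics and infinite tensor powers. All these flows without equilibrium states on a given algebra are therefore cocycle conjugate.
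\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A classification theorem for group actions on operator algebras usually has two halves. One shows that actions with a Rokhlin-type property are determined by their invariants. The other, a Rokhlin theorem, derives this property from hypotheses that can be checked. For discrete groups acting on Kirchberg algebras, the second half asks for nothing more than pointwise outerness \cite{Nakamura, IzumiMatui, GS}. For \emph{flows}, that is, continuous actions of $\IR$, the appropriate property was found by Kishimoto \cite{K96}.

\begin{defie}
A flow $\alpha$ on a separable unital \cstar-algebra $A$ has the Rokhlin property if, for every $p\in\IR$, there is a central sequence of unitaries $u_n\in A$ such that $\|\alpha_t(u_n)-e^{ipt}u_n\|\to0$ uniformly for $t$ in compact sets.
\end{defie}

The first half of the theory is now in place. Szab\'o \cite{Szabo} proved that a Kirchberg algebra has exactly one Rokhlin flow up to cocycle conjugacy. Gabe and Szab\'o \cite{GS} then classified the amenable and \emph{isometrically shift-absorbing} actions of locally compact groups on Kirchberg algebras by equivariant $KK$-theory. Their condition asks for an equivariant copy of $L^2(G)$ consisting of multiples of central isometries; see Definition \ref{def:isa}. For flows on Kirchberg algebras it is equivalent to the Rokhlin property.

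Much less is known about the second half. Szab\'o asks in \cite{Szabo} when the Rokhlin property is automatic, and the introduction of \cite{GS} leaves open how to describe isometric shift-absorption in more familiar terms. Kishimoto \cite{K03} gave several reformulations of the Rokhlin property on Kirchberg algebras; see also \cite[Theorem 2.1]{BKR}. Each of them presupposes a rich supply of approximately invariant elements. Quasi-free flows on Cuntz algebras were treated in \cite{K02, BKR} by means of their explicit form. For compact groups, where one can work with the fixed point algebra, there are criteria due to Mukohara \cite{Mukohara} and Izumi \cite{Izumi}. On the hyperfinite II$_1$ factor, Houdayer and Marrakchi \cite{HM} recently proved the Rokhlin theorem conjectured by Masuda and Tomatsu \cite{MT}: every outer flow with full Connes spectrum is a Rokhlin flow.

On \cstar-algebras there is an obstruction of thermodynamic nature. Let us call a state an \emph{equilibrium state} for an action of a Lie group if it is a KMS state at some inverse temperature $\beta>0$, or a ground state, for the action of some non-trivial one-parameter subgroup. For a flow, these are the KMS states with $\beta\neq0$ together with the ground and ceiling states. A Rokhlin flow has none.

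Our main result says that this is essentially the only obstruction, provided that one looks for it in the algebra $F_{\infty,\alpha}(A)$ of central sequences on which the action is continuous.

\begin{theoremi}\label{thm:A}
Let $G$ be a second-countable Lie group of positive dimension, and let $\alpha:G\curvearrowright A$ be an action on a separable unital \cstar-algebra. Then $\alpha$ is isometrically shift-absorbing if and only if $F=F_{\infty,\alpha}(A)$ satisfies the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ is properly infinite;
\item $F$ has no equilibrium state;
\item for every $g\neq e$ there is an isometry $s\in F$ with $\|s^*\alpha_{\infty,g}(s)\|<1$.
\end{enumerate}
For $G=\IR^k$, they hold if and only if $A\cong A\otimes\CO_\infty$ and $\alpha$ has the Rokhlin property.
\end{theoremi}

None of the three conditions provides an approximately invariant element or an approximate eigenvector. In particular, equivariant $\CO_\infty$-absorption is part of the conclusion for amenable groups, and is not assumed.

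For a natural class of actions the conditions can be read off from $A$ itself. We call $\alpha$ \emph{centrally self-embedding} if there is a unital equivariant $*$-homomorphism $A\to F_{\infty,\alpha}(A)$. This holds whenever $\alpha$ commutes with automorphisms $\rho_n$ such that $\|[\rho_n(a),b]\|\to0$ for all $a,b\in A$. Examples are asymptotically abelian flows, translation invariant dynamics on lattice tensor products, and infinite tensor powers.

\begin{theoremi}\label{thm:B}
Let $G$ be as above. A centrally self-embedding action of $G$ on a separable, unital, purely infinite simple \cstar-algebra is isometrically shift-absorbing if and only if it is faithful and has no equilibrium state.
\end{theoremi}

For amenable $G$, such actions on Kirchberg algebras are thus covered by the classification in \cite{GS}. For flows we obtain the following.

\begin{theoremi}\label{thm:C}
Let $\alpha$ be a centrally self-embedding flow on a unital Kirchberg algebra $A$. The following are equivalent:
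\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha$ has the Rokhlin property;
\item $A\rtimes_\alpha\IR$ is simple and purely infinite;
\item $\alpha$ is faithful and has no KMS, ground or ceiling state.
\end{enumerate}
Any two such flows on $A$ satisfying these conditions are cocycle conjugate.
\end{theoremi}

Let us indicate the proof of Theorem \ref{thm:A} for a flow. One would like to average an isometry $v$ along its orbit. For this one has to know the function $t\mapsto v^*\alpha_t(v)$ up to an error that is small compared with its integral. Outerness arguments can make this function small away from $t=0$. They say nothing about the region where it drops from $\eins$ to $0$, and that region carries the integral. This difficulty does not arise for discrete groups.

In the second section we gain control at very short times. By the theorem of Pusz and Woronowicz \cite{PW}, work can be extracted from sufficiently many copies of any state that is not in equilibrium. We turn this into isometries that change the energy of \emph{every} state by $R$, with an error of size $o(R)$ as $R\to\infty$. The method is to estimate the state first and act on it afterwards, and to reduce to product states by the de Finetti theorem of Hewitt--Savage and St{\o}rmer \cite{HS, Stormer}. Both devices are familiar from quantum information theory.

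In the third section we multiply commuting isometries of this kind over all dyadic scales. The error at each single scale is large in absolute terms. Nevertheless, for the product, the function $v^*\alpha_t(v)$ is a scalar bump up to a small relative error in $L^1$. The estimate is modelled on the classical proof of the local limit theorem by characteristic functions.

The fourth section contains the proofs of Theorems \ref{thm:B} and \ref{thm:C} and some examples.

We do not obtain the full \cstar-analog of the Houdayer--Marrakchi theorem. That is, we do not decide whether \emph{every} pointwise outer flow on a Kirchberg algebra with simple and purely infinite crossed product has the Rokhlin property. Theorem \ref{thm:C} settles this for centrally self-embedding flows, and Theorem \ref{thm:A} reduces the general case to conditions (a)--(c); see Question \ref{q:open}.

\section{Preliminaries}

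\begin{notae}
All \cstar-algebras and $*$-homomorphisms are unital, apart from crossed products. Actions are point-norm continuous. We write $|a|^2=a^*a$, and $S(D)$ for the state space of $D$.

Throughout, $G$ is a second-countable Lie group of dimension $k\geq1$, with a left Haar measure and left regular representation $\lambda$. We identify its Lie algebra with $\IR^k$ and set $|x|=\max_a|x_a|$ for $x\in\IR^k$. Given an action $\gamma:G\curvearrowright D$, we denote by $\delta_x$ the generator of the flow $t\mapsto\gamma_{\exp(tx)}$. The generators belonging to the standard basis are $\delta_1,\dots,\delta_k$.

An element is \emph{smooth} if its orbit map is $C^\infty$. The smooth elements form a dense invariant $*$-subalgebra that is closed under holomorphic functional calculus, and on which $\delta_x=\sum_ax_a\delta_a$. Any isometry $s$ can be approximated by smooth isometries: take a smooth $y$ close to $s$ and pass to $y(y^*y)^{-1/2}$. The same argument applies to rows. Hence a properly infinite algebra contains, for every $m$, smooth isometries $t_1,\dots,t_m$ with orthogonal ranges.
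\end{notae}

\begin{defi}
Let $\alpha:G\curvearrowright A$ be an action. Let $\alpha_\infty$ be the induced algebraic action on $A_\infty=\ell^\infty(\IN,A)/c_0(\IN,A)$. We write $A_{\infty,\alpha}$ for the \cstar-algebra of elements with continuous orbit map, and
\[
F_{\infty,\alpha}(A)=A_{\infty,\alpha}\cap A'.
\]
By \cite[Theorem 2]{Brown}, elements of $A_{\infty,\alpha}$ are represented by sequences with equicontinuous orbit maps.
\end{defi}

\begin{defi}[see \cite{GS}]\label{def:isa}
An action $\alpha:G\curvearrowright A$ on a separable \cstar-algebra is \emph{isometrically shift-absorbing} if there is a linear map $\Fs:L^2(G)\to A_\infty\cap A'$ such that
\[
\alpha_{\infty,g}\circ\Fs=\Fs\circ\lambda_g
\quad\text{and}\quad
\Fs(\xi)^*\Fs(\eta)=\langle\xi\mid\eta\rangle\eins
\]
for all $g\in G$ and $\xi,\eta\in L^2(G)$. Such a map is isometric, so its range lies in $F_{\infty,\alpha}(A)$.
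\end{defi}

\begin{theorem}[see {\cite[Corollary 6.15]{GS}}]\label{thm:GS}
An action of $\IR^k$ on a separable \cstar-algebra $A\cong A\otimes\CO_\infty$ is isometrically shift-absorbing if and only if it has the Rokhlin property.
\end{theorem}

We follow the conventions of \cite[Section 5.3]{BR}, and regard ground states as KMS$_\beta$ states with $\beta=\infty$.

\begin{defi}
A state is an \emph{equilibrium state} for $\gamma:G\curvearrowright D$ if it is a KMS$_\beta$ state for the flow $t\mapsto\gamma_{\exp(tx)}$, for some $x\neq0$ and some $\beta\in(0,\infty]$.
\end{defi}

Recall that a state $\omega$ is \emph{passive} for a flow with generator $\delta$ if $-i\omega(u^*\delta(u))\geq0$ for all unitaries $u$ that lie in the domain of $\delta$ and are homotopic to $\eins$.

\begin{theorem}\label{thm:PW}
Let $D$ carry a flow with generator $\delta$, and let $\omega\in S(D)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
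\item \textup{(Pusz--Woronowicz \cite{PW}; see \cite[Theorem 5.3.22]{BR}.)} Suppose that, for all $n$, the state $\omega^{\otimes n}$ is passive for the product flow on the $n$-fold minimal tensor power of $D$. Then $\omega$ is an invariant trace or a KMS$_\beta$ state for some $\beta\in(0,\infty]$.
\item \textup{(Roepstorff--Araki--Sewell; see \cite[Theorem 5.3.15]{BR}.)} If $\omega$ is a KMS$_\beta$ state with $\beta\in(0,\infty)$, then
\[
-i\beta\,\omega(a^*\delta(a))\ \geq\ \omega(a^*a)\log\frac{\omega(a^*a)}{\omega(aa^*)}
\]
for all $a$ in the domain of $\delta$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:drift}
Let $D$ carry a flow with generator $\delta$. Suppose that $a_n$ are elements in the domain of $\delta$ with $a_n^*a_n\to\eins$ and
\[
\limsup_{n\to\infty}\ \sup_{\omega\in S(D)}\operatorname{Re}\,\omega(-ia_n^*\delta(a_n))<0.
\]
Then there is no KMS$_\beta$ state with $\beta\in(0,\infty]$.
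\end{lemma}
\begin{proof}
A ground state satisfies $-i\omega(a^*\delta(a))\geq0$ by definition. For finite $\beta$, apply Theorem \ref{thm:PW}(ii) and use that $\omega(a_na_n^*)\leq\|a_n\|^2\to1$.
\end{proof}

\begin{nota}
Given $\gamma:G\curvearrowright D$, we write $D^{\otimes n}$ for the \emph{maximal} tensor power and $\CD$ for the inductive limit of these algebras. The diagonal action is again denoted by $\gamma$. An element of $\CD$ is \emph{local} if it lies in some $D^{\otimes n}$. For local elements, $v\otimes v'$ means that $v$ and $v'$ are placed on disjoint sets of tensor factors. A state $\omega$ on $D$ gives a product state $\omega^\infty$ on $\CD$, and $\omega\mapsto\omega^\infty(y)$ is weak-$*$ continuous for each $y\in\CD$.
\end{nota}

The next lemma is a form of the de Finetti theorem \cite{HS, Stormer}. We include the standard proof because we need it for maximal tensor products.

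\begin{lemma}\label{lem:deFinetti}
Let $y\in\CD$ be self-adjoint with $\omega^\infty(y)<c$ for all $\omega\in S(D)$. Then some convex combination of images of $y$ under finite permutations of the tensor factors is at most $c\eins$.
\end{lemma}
\begin{proof}
Otherwise the Hahn--Banach theorem gives a state that is at least $c$ on all these images. Averaging over the permutations of the first $N$ factors and passing to a limit point, we find a symmetric state $\psi$ with $\psi(y)\geq c$. We may take $\psi$ to be extremal among symmetric states.

Write $\CD=D\otimes_{\max}\CD$. For $0\leq a\leq\eins$ in $D$, the functional $z\mapsto\psi(a\otimes z)$ is positive, symmetric and dominated by $\psi$. By extremality, $\psi(a\otimes z)=\psi(a)\psi(z)$. Thus $\psi=\omega^\infty$ for some $\omega$, a contradiction.
\end{proof}

\section{Isometries of large energy}

In this section we fix an action $\gamma:G\curvearrowright D$ on a properly infinite \cstar-algebra, not necessarily separable, and assume that it has no equilibrium state. For $p\in\IR^k$ and a smooth element $y\in\CD$, we measure how far $y$ is from having frequency $p$ by the positive element
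\[
Q_p(y)=\sum_{a=1}^k|\delta_a(y)-ip_ay|^2 .
\]
We will often use the inequalities $|y+z|^2\leq2|y|^2+2|z|^2$ and $|\sum_{s=1}^My_s|^2\leq M\sum_{s=1}^M|y_s|^2$.

For a smooth local unitary $u$, the elements $h_a(u)=-iu^*\delta_a(u)$ are self-adjoint. Given $\omega\in S(D)$, we set
\[
d_\omega(u)=\big(\omega^\infty(h_a(u))\big)_{a\leq k}\in\IR^k.
\]

\begin{lemma}\label{lem:work}
For every $\omega\in S(D)$, each $p\in\IR^k$ is a non-negative linear combination of vectors $d_\omega(u)$.
\end{lemma}
\begin{proof}
If not, these vectors lie in a closed half-space. So there is $x\neq0$ such that
\begin{equation}\label{eq:passive}
-i\omega^\infty(u^*\delta_x(u))\geq0
\end{equation}
for all smooth local unitaries $u$. We claim that $\omega^{\otimes n}$ is passive for $\delta_x$ on the $n$-fold minimal tensor power.

Let $U$ be a unitary there which lies in the domain of $\delta_x$ and is homotopic to $\eins$. Approximate $U$ by a product of exponentials of smooth self-adjoint elements, and take the logarithm of the remaining factor. This writes $U=e^{ib_1}\cdots e^{ib_m}$ with $b_j$ self-adjoint and in the domain of $\delta_x$.

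Algebraic tensors of smooth elements form a dense invariant subspace of this domain, hence a core. By Duhamel's formula, $b\mapsto e^{ib}$ is continuous in the graph norm on self-adjoint elements. Therefore $U$ is a graph norm limit of images of smooth unitaries in $D^{\otimes n}$, and \eqref{eq:passive} proves the claim.

Since $D$ has no tracial state, Theorem \ref{thm:PW}(i) shows that $\omega$ is an equilibrium state, a contradiction.
\end{proof}

Proper infiniteness allows us to combine several elements into one isometry, at a cost that depends only on their number.

\begin{lemma}\label{lem:sum}
For every $m$ there is a constant $C_m$ with the following property. If $y_1,\dots,y_m$ are smooth local elements with $\sum_jy_j^*y_j=\eins$, then there is a smooth local isometry $v$ such that
\[
Q_p(v)\leq2\sum_{j=1}^mQ_p(y_j)+C_m\eins\quad\text{for all }p\in\IR^k.
\]
\end{lemma}
\begin{proof}
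Fix smooth isometries $t_1,\dots,t_m$ with orthogonal ranges in the first tensor factor, and set $v=\sum_jt_jy_j$. Then
\[
\delta_a(v)-ip_av=\sum_jt_j\big(\delta_a(y_j)-ip_ay_j\big)+\sum_j\delta_a(t_j)y_j .
\]
The square modulus of the first sum is $\sum_j|\delta_a(y_j)-ip_ay_j|^2$. The second sum has norm at most $\sum_j\|\delta_a(t_j)\|$.
\end{proof}

The following lemma provides a measurement that locates an unknown state.

\begin{lemma}\label{lem:estimate}
Let $N_1,\dots,N_m$ be an open cover of $S(D)$ and let $\eps>0$. There are a finite set $W$, smooth local elements $c_w$ for $w\in W$, and a map $j:W\to\{1,\dots,m\}$, such that $\sum_wc_w^*c_w=\eins$ and
\[
\sum_{w:\ \omega\notin N_{j(w)}}\omega^\infty(c_w^*c_w)\leq\eps\quad\text{for all }\omega\in S(D).
\]
\end{lemma}
\begin{proof}
The smooth elements $a$ with $\frac14\leq a\leq\frac34$ determine the topology of $S(D)$. By compactness, there are such elements $a_1,\dots,a_r$ and $\eta>0$ with the following property: every set of states on which each evaluation $\omega\mapsto\omega(a_i)$ varies by at most $2\eta$ is contained in some $N_j$.

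Set $b_{i,1}=a_i^{1/2}$ and $b_{i,0}=(\eins-a_i)^{1/2}$, which are smooth. For $w\in W=\{0,1\}^{r\times n}$ define
\[
c_w=\bigotimes_{i\leq r,\ l\leq n}b_{i,w(i,l)}.
\]
Then $\sum_wc_w^*c_w=\eins$. Under the probability measure $w\mapsto\omega^\infty(c_w^*c_w)$, the entries $w(i,l)$ are independent with mean $\omega(a_i)$.

Call $w$ typical for $\omega$ if $|\frac1n\sum_lw(i,l)-\omega(a_i)|\leq\eta$ for all $i$. Choose $j(w)$ so that $N_{j(w)}$ contains all states for which $w$ is typical. By Chebyshev's inequality, the words that are not typical for $\omega$ have probability at most $r/(4n\eta^2)$. This is at most $\eps$ for large $n$.
\end{proof}

\begin{prop}\label{prop:energy}
Let $p\in\IR^k$ and $\eps>0$. For all sufficiently large $R$ there is a smooth local isometry $v\in\CD$ with $\|Q_{Rp}(v)\|\leq\eps R^2$.
\end{prop}
\begin{proof}
It suffices to obtain the bound $53\eps R^2$.

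\textbf{Step 1: Product states near a given one.}
Let $\omega\in S(D)$. By Lemma \ref{lem:work}, we can write $p=\sum_{l=1}^r\theta_ld_\omega(u_l)$ with $\theta_l\geq0$. For $R\geq1$ consider the unitary
\[
U_R=\bigotimes_{l=1}^ru_l^{\otimes\lfloor\theta_lR\rfloor}.
\]
We have $\delta_a(U_R)=iU_RH_a$, where $H_a$ is a sum of $\lfloor\theta_lR\rfloor$ copies of $h_a(u_l)$ for each $l$, all on disjoint tensor factors. Hence $Q_{Rp}(U_R)=\sum_a(H_a-Rp_a)^2$, which has norm $O(R^2)$.

In a product state the summands of $H_a$ are independent, so $H_a$ has variance $O(R)$. It follows that
\[
\psi^\infty\big(Q_{Rp}(U_R)\big)=R^2\,\Big\|\sum_l\theta_ld_\psi(u_l)-p\Big\|_2^2+O(R),
\]
uniformly in $\psi\in S(D)$. The coefficient of $R^2$ is continuous in $\psi$ and vanishes at $\omega$.

By compactness of $S(D)$, we obtain an open cover $N_1,\dots,N_m$, smooth local unitaries $U_{j,R}$ and a constant $C>0$ such that, for all large $R$,
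\begin{equation}\label{eq:step1}
\|Q_{Rp}(U_{j,R})\|\leq CR^2,\qquad
\psi^\infty\big(Q_{Rp}(U_{j,R})\big)\leq2\eps R^2\quad\text{for }\psi\in N_j.
\end{equation}

\textbf{Step 2: All product states at once.}
Apply Lemma \ref{lem:estimate} to this cover and $\eps/C$, and set $y_w=c_w\otimes U_{j(w),R}$. Then $\sum_wy_w^*y_w=\eins$ and
\[
Q_{Rp}(y_w)\leq2\,c_w^*c_w\otimes Q_{Rp}(U_{j(w),R})+2\sum_a|\delta_a(c_w)|^2\otimes\eins.
\]
Together with \eqref{eq:step1}, this gives
\[
\sum_w\psi^\infty\big(Q_{Rp}(y_w)\big)\leq6\eps R^2+C'\quad\text{for all }\psi\in S(D).
\]
Neither $C'$ nor $W$ depends on $R$. So by Lemma \ref{lem:sum}, we can fix a large number $\rho$ and a smooth local isometry $v_0$ such that
\[
\psi^\infty\big(Q_{\rho p}(v_0)\big)<13\eps\rho^2\quad\text{for all }\psi\in S(D).
\]

\textbf{Step 3: Arbitrary states.}
Permutations of the tensor factors commute with $\gamma$. By Lemma \ref{lem:deFinetti} there are permuted copies $v_1,\dots,v_q$ of $v_0$, all in some $D^{\otimes n}$, and convex coefficients $\mu_j$, such that
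\begin{equation}\label{eq:step3}
\sum_{j=1}^q\mu_jQ_{\rho p}(v_j)\leq13\eps\rho^2\eins.
\end{equation}
We have no control over $q$. To make the cost of Lemma \ref{lem:sum} negligible, we pass to large tensor powers while keeping $q$ fixed.

By the Leibniz rule, $\delta_a(v_j^{\otimes M})-iM\rho p_av_j^{\otimes M}$ is a sum of $M$ tensors. The $s$-th of them has $\delta_a(v_j)-i\rho p_av_j$ in position $s$ and the isometry $v_j$ in all other positions. Thus
\[
Q_{M\rho p}(v_j^{\otimes M})\leq M\sum_{s=1}^M\eins^{\otimes(s-1)}\otimes Q_{\rho p}(v_j)\otimes\eins^{\otimes(M-s)}.
\]
Apply Lemma \ref{lem:sum} to the elements $\sqrt{\mu_j}\,v_j^{\otimes M}$. By \eqref{eq:step3}, we obtain a smooth local isometry $v$ with
\[
\|Q_{M\rho p}(v)\|\leq26\eps(M\rho)^2+C_q.
\]
Given $R$, take $M=\lfloor R/\rho\rfloor$. Then
\[
\|Q_{Rp}(v)\|\leq52\eps R^2+2C_q+2\rho^2\|p\|_2^2,
\]
which is at most $53\eps R^2$ for large $R$.
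\end{proof}

\begin{cor}\label{cor:cos}
Let $\eta>0$. For all sufficiently large $R$ there is a smooth local isometry $z\in\CD$ such that
\[
\Big\|z^*\gamma_{\exp x}(z)-\prod_{a=1}^k\cos(Rx_a)\eins\Big\|\leq\eta R|x|\quad\text{for all }x\in\IR^k.
\]
\end{cor}
\begin{proof}
Differentiating $t\mapsto e^{-it\langle p,x\rangle}\gamma_{\exp(tx)}(v)$ shows, for smooth $v$, that
\[
\|\gamma_{\exp x}(v)-e^{i\langle p,x\rangle}v\|\leq k|x|\,\|Q_p(v)\|^{1/2}.
\]
Fix $a\leq k$. By Proposition \ref{prop:energy}, there are smooth local isometries $v_\pm$, depending on $R$, with
\[
\|\gamma_{\exp x}(v_\pm)-e^{\pm iRx_a}v_\pm\|\leq o(R)|x|.
\]
Let $t_1,t_2$ be fixed smooth isometries with orthogonal ranges, and set $z_a=(t_1v_++t_2v_-)/\sqrt2$. This is an isometry. Since $\|\gamma_{\exp x}(t_i)-t_i\|=O(|x|)$ independently of $R$, we get
\[
\|z_a^*\gamma_{\exp x}(z_a)-\cos(Rx_a)\eins\|\leq o(R)|x|.
\]
Now take $z=z_1\otimes\dots\otimes z_k$.
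\end{proof}

\section{The characterization theorem}

For $v\in\CD$ we write $w_v(h)=v^*\gamma_h(v)$. The fact that drives this section is the identity
\begin{equation}\label{eq:mult}
w_{v\otimes v'}(h)=w_v(h)\otimes w_{v'}(h).
\end{equation}

\begin{defi}
We call an action $\gamma:G\curvearrowright D$ \emph{admissible} if $D$ is properly infinite, there is no equilibrium state, and for each $g\neq e$ there is an isometry $s\in D$ with $\|s^*\gamma_g(s)\|<1$.
\end{defi}

Thus conditions (a)--(c) in Theorem \ref{thm:A} say that the action on $F_{\infty,\alpha}(A)$ is admissible.

\subsection{Concentration at the identity}

\begin{lemma}\label{lem:key}
Let $\gamma:G\curvearrowright D$ be admissible. Let $K\subseteq G$ be compact, $O$ a neighborhood of $e$, and $\eps>0$. Then there are an element $v$ in an algebraic tensor power of $D$ and a bounded Borel function $\phi:G\to[0,\infty)$ vanishing outside $O$, such that $\kappa=\int_G\phi$ is finite and positive and
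\[
\int_K\|w_v(h)-\phi(h)\eins\|\,dh<\eps\kappa.
\]
\end{lemma}
\begin{proof}
The inequality is stable under small perturbations of $v$, so it is enough to find $v$ in $\CD$. Normalize the Haar measure and choose $r_0>0$ so that $\exp$ maps the cube $\{|x|\leq r_0\}$ diffeomorphically into $O$, with Haar density between $\frac12$ and $2$ in these coordinates. We will choose parameters $M\in\IN$, $\eta\in(0,\frac1{10}]$ and $J\in\IN$, in this order. Set $M'=M+3(k+1)$.

\emph{The isometry.}
Choose $R_0\geq\frac{2\pi}{3r_0}$ so that Corollary \ref{cor:cos} applies to $\eta$ and all $R\geq R_0$. Set $R_j=2^jR_0$ and let $z_j$ be the corresponding isometries. Consider the shells
\[
S_j=\{x\in\IR^k\mid\tfrac\pi3\leq R_j|x|\leq\tfrac{2\pi}3\}.
\]
For $x\in S_j$, one of the numbers $|\cos(R_jx_a)|$ is at most $\frac12$. Hence
\begin{equation}\label{eq:shell}
\|w_{z_j}(\exp x)\|\leq\tfrac12+\tfrac{2\pi}3\eta\leq\tfrac34\quad\text{for }x\in S_j.
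\end{equation}

The set $K'=K\setminus\exp\{|x|<\frac{2\pi}{3R_0}\}$ is compact and does not contain $e$. For each $g\in K'$ there is a smooth isometry $s\in D$ with $\|w_s(g)\|<1$. By \eqref{eq:mult}, a tensor power of $s$ satisfies $\|w(h)\|<\frac34$ for $h$ near $g$. Taking the tensor product of finitely many of these, we find a smooth local isometry $y$ with
\begin{equation}\label{eq:far}
\|w_y(h)\|\leq\tfrac34\quad\text{for }h\in K'.
\end{equation}
Let $C_y$ be a constant with $\|w_y(\exp x)-\eins\|\leq C_y|x|$. Note that $R_0$, $y$ and $C_y$ do not depend on $J$.

For $0\leq j\leq J$ set $M_j=M+3(k+1)(J-j)$. Since $(\frac34)^3<\frac12$, we have
\begin{equation}\label{eq:Mj}
(\tfrac34)^{M_j}\leq(\tfrac34)^M\,2^{-(k+1)(J-j)}
\quad\text{and}\quad
\sum_{j=0}^JM_j2^{j-J}\leq2M'.
\end{equation}
We define
\[
v=y^{\otimes M_0}\otimes\bigotimes_{j=0}^Jz_j^{\otimes M_j}.
\]
On the cube $B=\{|x|<\frac\pi{3R_J}\}$ we set
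\[
\phi(\exp x)=\prod_{j=0}^J\prod_{a=1}^k\cos(R_jx_a)^{M_j},
\]
and we let $\phi$ vanish outside $\exp B$. The set $K$ is covered by $\exp B$, the sets $\exp S_0,\dots,\exp S_J$, and $K'$.

\emph{The mass of $\phi$.}
From $\cos t\geq1-t^2/2$ and \eqref{eq:Mj} we get $\phi(\exp x)\geq1-kM'R_J^2|x|^2$ on $B$. So $\phi(\exp x)\geq\frac12$ whenever $R_J|x|\leq(2kM')^{-1/2}$, and therefore
\begin{equation}\label{eq:mass}
\kappa\geq\tfrac14(kM')^{-k/2}R_J^{-k}.
\end{equation}

\emph{The error near the identity.}
All factors of $w_v$ and of $\phi$ are contractions. So for $x\in B$ we have
\[
\|w_v(\exp x)-\phi(\exp x)\eins\|\leq|x|\Big(\eta\sum_jM_jR_j+M_0C_y\Big)\leq2\Big(2\eta M'+\frac{M_0C_y}{R_J}\Big).
\]
The set $\exp B$ has measure at most $2\cdot3^kR_J^{-k}$. Thus
\begin{equation}\label{eq:core}
\int_{\exp B}\|w_v-\phi\eins\|\leq4\cdot3^k\Big(2\eta M'+\frac{M_0C_y}{R_J}\Big)R_J^{-k}.
\end{equation}

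\emph{The error elsewhere.}
The set $\exp S_j$ has measure at most $2\cdot5^k\,2^{k(J-j)}R_J^{-k}$. By \eqref{eq:mult}, \eqref{eq:shell} and \eqref{eq:Mj},
\begin{equation}\label{eq:shells}
\sum_{j=0}^J\int_{\exp S_j}\|w_v\|\leq4\cdot5^k(\tfrac34)^MR_J^{-k}.
\end{equation}
Likewise, if $|K|$ is the measure of $K$, then \eqref{eq:far} and \eqref{eq:Mj} give
\begin{equation}\label{eq:tail}
\int_{K'}\|w_v\|\leq|K|\,2^{-(k+1)J}=|K|R_0^k\,2^{-J}R_J^{-k}.
\end{equation}

\emph{Choice of the parameters.}
The number $M_0$ grows linearly in $J$, whereas $R_J$ grows exponentially. Combining \eqref{eq:mass}--\eqref{eq:tail}, we see that
\[
\limsup_{J\to\infty}\ \frac1\kappa\int_K\|w_v-\phi\eins\|\ \leq\ 4(kM')^{k/2}\Big(4\cdot5^k(\tfrac34)^M+8\cdot3^k\eta M'\Big).
\]
We first choose $M$ so large that the first summand contributes less than $\eps/2$, and then $\eta$ so small that the second does too. Any sufficiently large $J$ now works.
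\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

The next lemma is the usual reindexing argument.

\begin{lemma}\label{lem:reindex}
Let $\alpha:G\curvearrowright A$ be an action on a separable \cstar-algebra. Let $\gamma:G\curvearrowright D$ be an action that admits an equivariant $*$-homomorphism to $F=F_{\infty,\alpha}(A)$. For every $v$ in an algebraic tensor power of $D$ there is $\bar v\in F$ with
\[
\|\bar v^*\alpha_{\infty,h}(\bar v)-c\eins\|\leq\|w_v(h)-c\eins\|\quad\text{for all }h\in G,\ c\in\IR.
\]
\end{lemma}
\begin{proof}
The algebra $D$ is the directed union of its separable invariant subalgebras, and maximal tensor products commute with inductive limits. So for one pair $(h,c)$, the norm on the right is the infimum of the norms computed over such subalgebras. A single separable invariant subalgebra attains this infimum for a countable dense set of pairs, and then for all pairs by continuity. We may therefore assume that $D$ is separable.

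For a strictly increasing map $r:\IN\to\IN$, the formula $(a_n)_n\mapsto(a_{r(n)})_n$ defines an equivariant endomorphism of $F$. Given separable subalgebras $C,C'\subseteq F$, choose representing sequences for countable dense subsets of both. The sequences for $C'$ are central. So if $r$ grows fast enough, the endomorphism maps $C'$ into the commutant of $C$.

By induction we get equivariant $*$-homomorphisms $D^{\otimes n}\to F$ for all $n$. Let $\bar v$ be the image of $v$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha:G\curvearrowright A$ be an action on a separable \cstar-algebra. Suppose that some admissible action $\gamma:G\curvearrowright D$ admits an equivariant $*$-homomorphism to $F_{\infty,\alpha}(A)$. Then $\alpha$ is isometrically shift-absorbing.
\end{theorem}
\begin{proof}
Let $(b_l)_l$ be a dense sequence in $A$. Let $K_n$ be increasing compact sets whose interiors cover $G$, and let $O_n\subseteq K_n$ be a decreasing neighborhood basis of $e$.

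Apply Lemma \ref{lem:key} to $(K_n,O_n,1/n)$ and then Lemma \ref{lem:reindex}. This gives $\phi_n$, $\kappa_n$ and $\bar v_n\in F_{\infty,\alpha}(A)$ with
\[
\int_{K_n}\|\bar v_n^*\alpha_{\infty,h}(\bar v_n)-\phi_n(h)\eins\|\,dh<\kappa_n/n.
\]
By the reverse Fatou lemma, the same inequality holds for all sufficiently late terms of a bounded sequence representing $\bar v_n$. This sequence asymptotically commutes, uniformly, with any compact subset of $A$. Hence we find $v_n\in A$ such that
\begin{equation}\label{eq:vn1}
\int_{K_n}\|v_n^*\alpha_h(v_n)-\phi_n(h)\eins\|\,dh<\kappa_n/n
\end{equation}
and
\begin{equation}\label{eq:vn2}
\|[\alpha_g(v_n),b_l]\|\leq\kappa_n^{1/2}/n\quad\text{for }g\in K_n,\ l\leq n.
\end{equation}

For $f\in C_c(G)$ define
\[
\Fs_n(f)=\kappa_n^{-1/2}\int_Gf(g)\alpha_g(v_n)\,dg.
\]
Then $\alpha_g(\Fs_n(f))=\Fs_n(\lambda_gf)$. Let $f,f'\in C_c(G)$, and let $n$ be so large that $(\supp f)^{-1}\supp f'\subseteq K_n$. Then
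\[
\Fs_n(f)^*\Fs_n(f')=\frac1{\kappa_n}\int_G\int_{K_n}\overline{f(g)}f'(gh)\,\alpha_g\big(v_n^*\alpha_h(v_n)\big)\,dh\,dg.
\]
By \eqref{eq:vn1}, this differs by at most $\|f\|_1\|f'\|_\infty/n$ from the scalar
\[
\int_G\overline{f(g)}\ \frac1{\kappa_n}\int_Gf'(gh)\phi_n(h)\,dh\ dg.
\]
These scalars converge to $\langle f\mid f'\rangle$, because the functions $\phi_n/\kappa_n$ are probability densities whose supports shrink to $e$.

In particular, the sequence $(\Fs_n(f))_n$ is bounded. By \eqref{eq:vn2} it is central. It therefore defines an element $\Fs(f)\in A_\infty\cap A'$. The map $\Fs$ is linear and equivariant, and $\Fs(f)^*\Fs(f')=\langle f\mid f'\rangle\eins$. It extends to $L^2(G)$ by continuity.
\end{proof}

\begin{lemma}\label{lem:converse}
If $\alpha:G\curvearrowright A$ is isometrically shift-absorbing, then the action on $F=F_{\infty,\alpha}(A)$ is admissible. Moreover, $\alpha$ is faithful and has no equilibrium state.
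\end{lemma}
\begin{proof}
Two orthonormal vectors in $L^2(G)$ give isometries in $F$ with orthogonal ranges. Given $g\neq e$, choose a unit vector $\xi$ whose support is disjoint from its translate by $g$. Then $\Fs(\xi)^*\alpha_{\infty,g}(\Fs(\xi))=0$. This also shows that $\alpha_g\neq\id$.

Let $x\neq0$ and write $\lambda_{\exp(tx)}=e^{itH}$. This unitary group is non-trivial and commutes with complex conjugation. So the spectrum of $H$ is symmetric and different from $\{0\}$. Choose a unit vector $\xi$ in the domain of $H$ with $c=\langle\xi\mid H\xi\rangle<0$. The isometry $s=\Fs(\xi)$ satisfies $-is^*\delta_x(s)=c\eins$. By Lemma \ref{lem:drift}, applied for each $x$, the algebra $F$ has no equilibrium state.

Finally, represent $s-\delta_x(s)$ by a sequence $(y_n)_n$ with equicontinuous orbit maps, and set
\[
a_n=\int_0^\infty e^{-t}\alpha_{\exp(tx)}(y_n)\,dt=(\id-\delta_x)^{-1}(y_n).
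\]
Then $(a_n)_n$ represents $s$, and $(\delta_x(a_n))_n=(a_n-y_n)_n$ represents $\delta_x(s)$. So Lemma \ref{lem:drift} applies to $A$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The conditions are necessary by Lemma \ref{lem:converse}. They are sufficient by Theorem \ref{thm:main}, applied to $D=F$.

Condition (a) gives a unital copy of $\CO_\infty$ in $A_\infty\cap A'$, which implies $A\cong A\otimes\CO_\infty$ by \cite[Theorem 2.2]{TW}. The statement about $\IR^k$ now follows from Theorem \ref{thm:GS}.
\end{proof}

\section{Centrally self-embedding actions}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

\begin{lemma}\label{lem:faithful}
Let $D$ be purely infinite and simple, and let $\theta\neq\id$ be an automorphism of $D$. Then there is an isometry $s\in D$ with $\|s^*\theta(s)\|<1$.
\end{lemma}
\begin{proof}
Choose a self-adjoint element $a$ and a pure state $\omega$ such that, with $b=\theta^{-1}(a)$, the number $\eps=\frac13|\omega(a)-\omega(b)|$ is positive. By excision \cite{AAP}, there is a positive element $d$ of norm one such that $\|d(y-\omega(y))d\|<\eps/2$ for $y=a,b$. By pure infiniteness, there are isometries $s$ with $\|ds-s\|$ arbitrarily small. So we can choose an isometry $s$ with
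\[
\|s^*as-\omega(a)\eins\|<\eps\quad\text{and}\quad\|s^*bs-\omega(b)\eins\|<\eps.
\]

Suppose that $\|s^*\theta(s)\|=1$. In a suitable representation there is a unit vector $\xi$ such that $\eta=s^*\theta(s)\xi$ is a unit vector. Then $\theta(s)\xi=s\eta$, and hence
\[
\langle\eta\mid s^*as\,\eta\rangle=\langle\xi\mid\theta(s^*bs)\xi\rangle.
\]
The two sides are within $\eps$ of $\omega(a)$ and $\omega(b)$, respectively. This contradicts the choice of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\alpha:G\curvearrowright A$ is faithful and has no equilibrium state. By Lemma \ref{lem:faithful} it is admissible, so Theorem \ref{thm:main} applies with $D=A$. The converse is part of Lemma \ref{lem:converse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The implication (i)$\Rightarrow$(ii) is due to Kishimoto \cite{K96}; see also \cite[Theorem 2.1]{BKR}.

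Assume (ii). If $\alpha_t=\id$ for some $t\neq0$, then the corresponding canonical unitary is a non-scalar central multiplier of $A\rtimes_\alpha\IR$, contradicting simplicity. A ground or ceiling state gives a covariant representation with semibounded generator. Its integrated form is non-zero and is not injective on $\cstar(\IR)\subset A\rtimes_\alpha\IR$, which again contradicts simplicity. A KMS state induces a non-zero densely defined lower semicontinuous trace on the crossed product \cite{KK}, contradicting pure infiniteness. This proves (iii).

The implication (iii)$\Rightarrow$(i) follows from Theorems \ref{thm:B} and \ref{thm:GS}. The last statement is then a consequence of \cite[Theorem A]{Szabo}.
\end{proof}

\subsection{Examples}

\begin{example}[Asymptotically abelian flows]
Let $\alpha$ be a flow on a unital Kirchberg algebra such that $\|[\alpha_t(a),b]\|\to0$ as $t\to\infty$, for all $a,b$. It is centrally self-embedding via $a\mapsto(\alpha_n(a))_n$. It is faithful, since the algebra is not commutative. So $\alpha$ has the Rokhlin property if and only if it has no KMS, ground or ceiling state.
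\end{example}

\begin{example}[Infinite tensor powers]\label{ex:tensor}
Let $\gamma:G\curvearrowright D$ be an action on a separable purely infinite simple \cstar-algebra. Consider the diagonal action $\gamma^{\otimes\infty}$ on the infinite minimal tensor power. It is isometrically shift-absorbing if and only if $\gamma$ is faithful and has no equilibrium state.

Indeed, placing $D$ in the $n$-th factor gives an equivariant map to the central sequence algebra, so Theorem \ref{thm:main} and Lemma \ref{lem:faithful} give one direction. The other follows from Lemma \ref{lem:converse}, since tensor powers of an equilibrium state are equilibrium states.

In particular, suppose that a flow on a unital Kirchberg algebra has a simple and purely infinite crossed product. Then its infinite tensor power is a Rokhlin flow.
\end{example}

\begin{example}[Quasi-free actions]
Let $\pi$ be a unitary representation of $G$ on a separable infinite-dimensional Hilbert space, and let $\gamma^\pi$ be the associated quasi-free action on $\CO_\infty$. Write $\pi(\exp(tx))=e^{itH_x}$.

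If $H_x\geq0$ for some $x\neq0$, then the Fock vacuum is a ground state. If no such $x$ exists, then Lemma \ref{lem:drift} rules out equilibrium states. By Example \ref{ex:tensor}, the action $(\gamma^\pi)^{\otimes\infty}$ is isometrically shift-absorbing if and only if $\pi$ is faithful and no $H_x$ with $x\neq0$ is positive. For $G=\IR$ this should be compared with \cite{BKR}.
\end{example}

\begin{example}[Interacting lattice systems]
Let $A=\bigotimes_{\IZ^\nu}\CO_2$, and let $s_1,s_2$ be the canonical generators at the origin. Let $\alpha$ be a flow on $A$ that commutes with the lattice translations, and whose generator satisfies
\[
\|\delta(s_1)-is_1\|<1\quad\text{and}\quad\|\delta(s_2)+is_2\|<1.
\]
This covers the periodic on-site flow $s_1\mapsto e^{it}s_1$, $s_2\mapsto e^{-it}s_2$, perturbed by any translation invariant finite range interaction $\Phi$ with $\sum_{X\ni0}\|\Phi(X)\|<\frac12$.

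The element $-is_1^*\delta(s_1)$ is positive and invertible, and $-is_2^*\delta(s_2)$ is negative and invertible. By Lemma \ref{lem:drift} there is no equilibrium state. Hence $\alpha$ is either periodic, or cocycle conjugate to the unique Rokhlin flow on $A\cong\CO_2$.
\end{example}

\subsection{Concluding remarks}

We record one consequence of Theorem \ref{thm:B} for multi-flows. A centrally self-embedding action of $\IR^k$ on a unital Kirchberg algebra has the Rokhlin property if and only if its restriction to every line does. Indeed, faithfulness and the absence of equilibrium states are both tested on lines.

The main problem left open is the following.

\begin{question}\label{q:open}
Let $\alpha$ be a pointwise outer flow on a unital Kirchberg algebra $A$ such that $A\rtimes_\alpha\IR$ is simple and purely infinite. Is the induced flow on $F_{\infty,\alpha}(A)$ admissible?
\end{question}

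By Theorem \ref{thm:A}, this is equivalent to asking whether $\alpha$ has the Rokhlin property. The difficulty already appears in condition (a). The algebra $A_\infty\cap A'$ is properly infinite, but the isometries witnessing this need not be equicontinuous under the flow. Our proof needs many commuting copies of the same isometry, all with the same modulus of continuity, and we do not know how to obtain them from the crossed product alone.

\end{document}
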